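\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Dimension of double rotations of infinite type]{The dimension of the set of double rotations of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimension of the set of parameters for which a double rotation is of infinite type. It is equal to the box dimension of this set and to the affinity exponent of the Suzuki--Ito--Aihara induction, and it lies between $11-2\sqrt{17}=2.753\ldots$ and $17/6=2.833\ldots$. We deduce the dimension of the set of interval translation mappings of infinite type on three intervals.
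\end{abstract}

\maketitle

\section{Introduction}

Given $(\alpha,\beta,c)\in[0,1)^3$, the \emph{double rotation} with these parameters acts on $I=[0,1)$ by
\[
Ty=\begin{cases} y+\alpha \pmod 1 & \text{if } 0\le y<c,\\ y+\beta \pmod 1 & \text{if } c\le y<1.\end{cases}
\]
It is of \emph{finite type} if the decreasing sequence of sets $T^nI$ is eventually constant, and of \emph{infinite type} otherwise. Let $X\subset[0,1)^3$ be the set of parameters of infinite type. Artigiani, Fougeron, Hubert and Skripchenko~\cite{AFHS} proved that $\dimH X<3$. In this paper we determine $\dimH X$.

To state the result, write the points of $\RR^4$ as $x=(w,u,v,p)$ and put $L=L(x)=w+u+v$. For integers $m,n\ge0$ consider the following elements of $\mathrm{GL}(4,\ZZ)$:
\begin{align*}
\iota\, x&=(v,\ u,\ w,\ L-p),\\
B^+_{m,n}x&=(L,\ mL+u,\ nL+v,\ p),\\
B^-_{m,n}x&=(L,\ (m+1)L-u,\ (n+1)L-v,\ p).
\end{align*}
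Let $\cA$ be the alphabet formed by all the matrices $B^\pm_{m,n}$ and $\iota B^\pm_{m,n}$. These are the inverse branches of the induction of Suzuki, Ito and Aihara~\cite{SIA}. Let $\Gamma$ be the set of finite words on $\cA$, including the empty one. We use the same symbol for a word and for the product of its letters. The \emph{affinity exponent} of the induction is
\begin{equation}\label{eq:s}
s=\inf\Big\{t\in\RR:\ \sum_{g\in\Gamma}\|g\|^{-1-t}\,\|g^{-1}\|^{3-t}<\infty\Big\}.
\end{equation}
For $2\le t\le3$ the general term is the projective version of Falconer's singular value function~\cite{F}.

\begin{theorem}\label{main}
The Hausdorff dimension and the box dimension of $X$ are both equal to $s$. Moreover,
\[
2.753\ldots=11-2\sqrt{17}\ \le\ s\ \le\ \frac{17}{6}=2.833\ldots
\]
\end{theorem}

The upper bound also improves the numerical estimate $2.88$ of Bruin and Clack~\cite{BC}. Our proof does not use a computer.

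The explicit bounds come first in the proof, and the dimension formula depends on them. We obtain them from two test functions for which the sum over $\cA$ telescopes, together with a count of integer vectors. We then choose finite subsystems of $\Gamma$. Each one carries a measure $\mu$ on the parameters of infinite type and a measure $\nu$ that is stationary for the inverse matrices. If $\kappa=3-s$, their dimensions are at least $3-2\kappa$ and $2-2\kappa$, up to a small error. The explicit lower bound gives $\kappa<1/4$, so these two numbers add up to more than $4$. This is the condition under which a theorem of Orponen~\cite{O} shows that the radial projection of $\mu$ from a $\nu$-typical point is absolutely continuous. Slicing $\mu$ by the lines through this point gives $\dimH X\ge s$.

Theorem~\ref{main} has the following consequence for interval translation mappings (ITMs) on $r$ intervals, whose parameter space has dimension $2r-1$.

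\begin{corollary}\label{itm}
The set of $3$-ITMs of infinite type has Hausdorff dimension $s+2$. For every $r\ge3$, the set of $r$-ITMs of infinite type has Hausdorff dimension at least $s+2r-4$. In particular, its codimension is less than $1/4$.
\end{corollary}

\begin{remark}
We do not have a closed expression for $s$, and for $r\ge4$ we prove only the lower bound. See Section~\ref{sec:open}.
\end{remark}

\section{Historical remarks}

\subsection{Interval translation mappings}
An \emph{$r$-ITM} is a map $T$ from a half-open interval $I$ to itself that is a translation on each of $r$ half-open intervals partitioning $I$. Its \emph{attractor} is $\Omega(T)=\bigcap_nT^nI$, and $T$ is of finite type if $\Omega(T)=T^nI$ for some $n$. Boshernitzan and Kornfeld~\cite{BK} introduced these maps. They showed that every $2$-ITM is of finite type, found a $3$-ITM of infinite type, and asked whether almost every ITM is of finite type. Drach, Staresinic and van Strien~\cite{DSS} proved that, for every $r$, the maps of finite type contain an open and dense set.

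\subsection{Results for double rotations}
Double rotations and their renormalization, the \emph{SIA induction}, go back to~\cite{SIA}. We will use the following result of Bruin and Clack.

\begin{theorem}[\cite{BC}]\label{null}
The set $X$ has zero Lebesgue measure.
\end{theorem}

Bruin and Clack also studied the dimension of $X$, and their numerical estimates place it between $2$ and $2.88$. Volk~\cite{V} transferred these results to $3$-ITMs by reducing such maps to rotations or double rotations. The proof of $\dimH X<3$ in~\cite{AFHS} uses simplicial systems and gives no explicit bound.

More is known for the two-parameter family of Bruin and Troubetzkoy~\cite{BT}. Artigiani, Hubert and Skripchenko~\cite{AHS} proved that the Hausdorff dimension of its parameters of infinite type lies in $[3/2,2)$ and equals the corresponding affinity exponent. Theorem~\ref{main} is the counterpart of their result for the whole family.

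\subsection{Other results}
For the Rauzy gasket, the equality of the Hausdorff dimension and the affinity exponent is due to Jurga~\cite{J} and to Jiao, Li, Pan and Xu~\cite{JLPX}; see also~\cite{LPX}. Pollicott and Sewell~\cite{PS} gave an explicit upper bound. These works and~\cite{AHS} concern Zariski dense semigroups acting on $\PP^2$. Our matrices act on $\PP^3$ and have the common eigenvector $(0,0,0,1)$, so we need a different argument.

We follow a strategy developed for self-affine measures by B\'ar\'any~\cite{Ba}, Falconer and Kempton~\cite{FK} and Rapaport~\cite{R}: a stationary measure of large dimension gives no mass to the exceptional set of a projection theorem. The passage to positive subsystems is in the spirit of Morris and Shmerkin~\cite{MS}. Bounding a box dimension by a sum over holes is a classical idea, applied to self-projective sets by Sewell~\cite{S}. The projection theorem that we need is the following.

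\begin{theorem}[Orponen~\cite{O}]\label{orponen}
Let $\mu$ be a compactly supported Radon measure on $\RR^3$ with $\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)<\infty$ for some $t>2$. Consider the points $z\notin\operatorname{supp}\mu$ such that the image of $\mu$ under $x\mapsto(x-z)/|x-z|$ is not absolutely continuous on the sphere. They form a set of Hausdorff dimension at most $4-t$.
\end{theorem}

\section{The SIA induction}

In this section we write the induction of~\cite{SIA} in linear coordinates. We include the proofs, since we need this precise form. The first lemma is a variant of a lemma in~\cite{V}.

\begin{lemma}\label{return}
Let $T$ be an ITM on $I$ and let $J\subset I$ be a half-open interval. Suppose that, for some $k$, every $y\in I$ has one of $Ty,\dots,T^ky$ in $J$. Then the first return map $T_J$ has the same type as $T$, and $\Omega(T_J)=\Omega(T)\cap J$.
\end{lemma}

\begin{proof}
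We have $J\cap T^{k(n+1)}I\subset T_J^nJ\subset J\cap T^nI$. This gives the equality, and shows that $T_J$ is of finite type if $T$ is. Conversely, suppose that $T_J^nJ=\Omega(T_J)$. Every point of $T^{k(n+2)}I$ is in the forward orbit of a point of $J\cap T^{k(n+1)}I\subset\Omega(T)$, and so belongs to $\Omega(T)$.
\end{proof}

Define the open cones
\[
\Pi=\{w,u,v>0,\ 0<p<L\},\qquad H=\{x\in\Pi:\ w<p<w+u\}.
\]
For $x\in\Pi$, let $T_x^\pm$ be the double rotation of $[0,L)$ that adds $\pm(w+u)$ on $[0,p)$ and $\pm w$ on $[p,L)$, modulo $L$. We identify subcones of $\overline\Pi$ with their sections by $\{L=1\}$ and with their images in $\PP^3$. Then $\Pi$ is a prism, and $x\mapsto T^+_x$ and $x\mapsto T_x^-$ parametrize affinely the two halves $\{\beta<\alpha\}$ and $\{\alpha<\beta\}$ of the open cube.

\begin{lemma}\label{step}
Let $x\in\Pi$.
\begin{enumerate}
\item The reflection $y\mapsto L-y$ conjugates $T^\pm_x$ to $T^\pm_{\iota x}$ outside a finite set, and the two maps have the same type.
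\item If $x\in H$, then $T_x^\pm$ is of finite type.
\item If $x=Bx'$, where $x'\in\Pi$ and $B$ is one of the $B^\pm_{m,n}$, then Lemma~\ref{return} applies to $T_x^\pm$ and $J=[0,w)$. The first return map is $T^+_{x'}$ or $T^-_{x'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflection exchanges the two arcs, and $-w\equiv v+u$ and $-(w+u)\equiv v$ modulo $L$. The sets $T^nI$ are finite unions of half-open intervals, so finite sets do not affect the type.

(2) The map $T_x^-$ adds $v$ on $[0,p)$ and subtracts $w$ on $[p,L)$, with no reduction modulo $L$. If we represent the circle by $[p-L,p)$, then $T_x^+$ adds $w$ on $[p-L,0)$ and subtracts $v$ on $[0,p)$. Both maps are $2$-ITMs, so they are of finite type.

(3) Here $p<w$. Outside $J$ the map moves by steps of length $w$, so every orbit meets $J$ in bounded time. Under $T_x^+$ a point of $J$ returns after one turn of the circle. Modulo $w$, its displacement is $w+u-L=-v$ on $[0,p)$ and $-L\equiv-(u+v)$ on $[p,w)$. Under $T_x^-$ the displacements are $v$ and $u+v$ modulo $w$. Now $L(x')=w$, $p'=p$, and $(u,v)\equiv\pm(u',v')$ modulo $w$. Since $-v'\equiv w'+u'$ and $-(u'+v')\equiv w'$, the claim follows.
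\end{proof}

The cones $B^+_{m,n}\Pi$ and $B^-_{m,n}\Pi$ consist of the $x\in\Pi$ with $p<w$ for which $(u/w,v/w)$ lies in the square $(m,m+1)\times(n,n+1)$, respectively below and above its antidiagonal. The involution $\iota$ exchanges $\{p<w\}$ and $\{p>w+u\}$. Hence $H$ and the cones $A\Pi$, $A\in\cA$, are pairwise disjoint, and they cover $\Pi$ up to countably many hyperplanes. In particular, $g\Pi$ and $g'\Pi$ are disjoint unless one of the words $g,g'$ is a prefix of the other.

We call the sets $gH$, $g\in\Gamma$, the \emph{holes}. The parabolic letter $P=B^+_{0,0}$ will play a special role.

\begin{lemma}\label{type}
If $x$ is in a hole, then $T_x^\pm$ is of finite type. If there are letters $A_1,A_2,\dots$ with $x\in A_1\cdots A_n\Pi$ for all $n$, then $T_x^\pm$ is of infinite type.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{step}. For the second, put $x_n=(A_1\cdots A_n)^{-1}x$ and $L_n=L(x_n)$. Then $L_{n+1}\le L_n-u_n$. If $L_n$ had a positive limit, then $L_{n+1}>L_n/2$ for large $n$. This forces $A_{n+1}\in\{P,\iota P\}$, and so $u_{n+1}=u_n$, which is impossible. Thus $L_n\to0$.

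Up to isometry, the maps $T_{x_n}^\pm$, with suitable signs, are the first return maps to nested intervals of length $L_n$ containing $p$ in their interior. Suppose that $T_x^\pm$ is of finite type, so that its attractor is a finite union of intervals. By Lemma~\ref{return}, for large $n$ the attractor of $T^\pm_{x_n}$ is either the whole circle or one of the two arcs. In the first case the map is onto, so its two translations agree modulo $L_n$. In the second case an arc is mapped onto itself, so one translation vanishes modulo $L_n$. Both contradict $w_n,u_n,v_n>0$.
\end{proof}

\section{The matrices of the induction}

The symbols $\lesssim$ and $\asymp$ denote inequalities up to absolute constants. We use the following standard fact. Let $\mathcal K$ be a closed convex cone that contains no line. If $g\mathcal K\subset\mathcal K$, then
\begin{equation}\label{eq:cone}
C^{-1}\|g\|\le|gx|\le C\|g\|
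\end{equation}
for all $x$ in a compact subset of the interior of $\mathcal K$, where $C$ depends only on $\mathcal K$ and on this subset.

\subsection{The norm of a word}
For $g\in\Gamma$ write $L(gx)=aw+bu+dv$, and put
\[
\mathbf r(g)=(a,b,d),\qquad N(g)=a+b+d.
\]
The empty word has $\mathbf r=(1,1,1)$. Multiplication on the right by $\iota$ exchanges $a$ and $d$. With $S=a+mb+nd$ we have
\begin{equation}\label{eq:rows}
\mathbf r(gB^+_{m,n})=(S,\,S+b,\,S+d),\qquad \mathbf r(gB^-_{m,n})=(S+b+d,\,S+d,\,S+b).
\end{equation}
Applying \eqref{eq:cone} to $\overline\Pi$ gives $\|g\|\asymp N(g)$. We call a word \emph{reduced} if it does not end with the letter $P$.

\begin{lemma}\label{rows}
Let $g\in\Gamma$, $\mathbf r(g)=(a,b,d)$ and $N=N(g)$.
\begin{enumerate}
\item The numbers $a,b,d$ satisfy the triangle inequalities. Moreover, $a,d\le 2b$ and $b,d\ge N/5$.
\item If $g$ is reduced, then $a\ge N/11$, and $N(gg')\ge\frac{13}{11}N$ for every nonempty word $g'$.
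\end{enumerate}
\end{lemma}

\begin{proof}
(1) The triangle inequalities and the conditions $a,d\le2b$ are symmetric in $a$ and $d$. If they hold, then $S\ge a\ge|b-d|$. This inequality shows that both rows in \eqref{eq:rows} satisfy the same conditions, and that the last entry of each is at least a fifth of its sum. The bound on $b$ follows from $a,d\le2b$.

(2) Consider the last application of \eqref{eq:rows}. For a letter $B^-_{m,n}$ the first entry is the largest. For a letter $B^+_{m,n}\ne P$ we have $S\ge a+\min(b,d)\ge\max(b,d)$. For a letter $\iota B^\pm_{m,n}$, part (1) shows that after the exchange $b+d\le4a\le4S$. In all cases the first entry is at least $1/11$ of the sum. Finally, $N(gA)\ge N+2\min(a,d)$ for every letter $A$.
\end{proof}

Every word can be written uniquely as $gP^k$ with $g$ reduced. By the lemma,
\begin{equation}\label{eq:parabolic}
\mathbf r(gP^k)=(a,\,b+ka,\,d+ka),\qquad a\asymp b\asymp d\asymp N(g).
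\end{equation}

\subsection{The norm of the inverse}
Put $\sg(B^\pm_{m,n})=\pm1$ and $\sg(\iota)=-1$. Extend $\sg$ multiplicatively to words, and write $g^*=\sg(g)\,g^{-1}$. Consider the linear forms
\[
\xi_1=w,\qquad \xi_2=w+u,\qquad \zeta_1=-v,\qquad \zeta_2=-u-v,
\]
and the closed convex cone
\[
\cC=\{\xi_1,\xi_2,\zeta_1,\zeta_2\ge0,\quad |p|\le\zeta_1+\zeta_2,\quad |L-p|\le\xi_1+\xi_2\}.
\]
On $\cC$ the form $\xi_1+\zeta_1$ is comparable to the norm. The point $z_0=(1,0,-1,0)$ is interior to $\cC$. We define
\[
M(g)=(\xi_1+\zeta_1)(g^*z_0).
\]

\begin{lemma}\label{inverse}
For all $g,g'\in\Gamma$ we have
\[
g^*\cC\subset\cC,\qquad \|g^{-1}\|\asymp M(g),\qquad M(gg')\ge M(g),\qquad M(g)\le N(g).
\]
\end{lemma}

\begin{proof}
The map $\iota^*=-\iota$ exchanges $\xi_i$ with $\zeta_i$, and $|p|$ with $|L-p|$. The maps $(B^\pm_{m,n})^*$ act as follows:
\begin{equation}\label{eq:dual}
\begin{array}{c|l|l}
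 & B^+_{m,n} & B^-_{m,n}\\ \hline
\xi_1' & \zeta_2+(m+n+1)\xi_1 & \zeta_2+(m+n+1)\xi_1\\
\xi_2' & \zeta_1+(n+1)\xi_1 & \zeta_1+n\xi_1\\
\zeta_1' & \zeta_1+n\xi_1 & \zeta_1+(n+1)\xi_1\\
\zeta_2' & \zeta_2+(m+n)\xi_1 & \zeta_2+(m+n+2)\xi_1
\end{array}
\end{equation}
In both cases $|p'|=|p|$ and $|L'-p'|=|\xi_1-p|$. On $\cC$ we get $|p'|\le\zeta_1'+\zeta_2'$ and $|L'-p'|\le\xi_1+\zeta_1+\zeta_2\le\xi_1'+\xi_2'$. Thus $\cC$ is invariant and $\xi_1+\zeta_1$ does not decrease. With \eqref{eq:cone}, this proves the first three claims.

For the last claim, we show that at the point $g^*z_0$
\[
\xi_1\le\min(b,d),\qquad \xi_2\le d,\qquad \zeta_1\le\min(a,b),\qquad \zeta_2\le a,
\]
where $\mathbf r(g)=(a,b,d)$. These inequalities hold for the empty word and are preserved by $\iota$. If they hold for $g$, then the entries of the first column of \eqref{eq:dual} are at most
\[
S+\min(b,d),\qquad S+d,\qquad S,\qquad S,
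\]
and those of the second are at most
\[
S+\min(b,d),\qquad S,\qquad S+d,\qquad S+b+d.
\]
By \eqref{eq:rows}, they therefore hold for $gB^\pm_{m,n}$. Hence $M(g)\le a+d$.
\end{proof}

\begin{lemma}\label{positive}
Let $B=B^+_{1,1}$ and let $h$ be the two-letter word $B\cdot\iota B$. Then $h$ maps $\overline\Pi\setminus\{0\}$ into $\Pi$, and $h^*$ maps $\cC\setminus\{0\}$ into the interior of $\cC$.
\end{lemma}

\begin{proof}
If $x\in\overline\Pi\setminus\{0\}$, then $Bx$ satisfies $w,u,v>0$ and $0\le p<L$. So $\iota Bx$ satisfies $0<p\le L$, and $hx\in\Pi$. If $z\in\cC\setminus\{0\}$, then $\zeta_1(B^*z)>0$, so $\xi_1(\iota^*B^*z)>0$. By \eqref{eq:dual}, $B^*$ sends every vector of $\cC$ with $\xi_1>0$ to the interior.
\end{proof}

\subsection{Counting words}
A bar will denote the projection $(w,u,v,p)\mapsto(w,u,v)$. Each word $g$ induces a matrix $\bar g\in\mathrm{GL}(3,\ZZ)$. It maps the open positive octant $\Delta$ into itself, and $\bar g^*$ maps the cone $\cC_0=\{\xi_i,\zeta_i\ge0\}\subset\RR^3$ into itself. Put $\mathbf y(g)=\bar g^{-1}\bar z_0$, so that $|\mathbf y(g)|\asymp M(g)$.

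\begin{lemma}\label{fibres}
The fibres of the map $g\mapsto(\mathbf r(g),\mathbf y(g))$ have bounded cardinality.
\end{lemma}

\begin{proof}
We first show that the matrix $\bar g$ determines the word $g$. It determines $N(g)$, and so tells whether $g$ is empty. It determines $\sg(g)$, because $\mathbf y(g)\in\sg(g)\,\cC_0$. Let $e=(0,1,0)$. For $A=B^\pm_{m,n}$ we have $\bar A^*e=(-1,1,0)\in-\cC_0$, and for $A=\iota B^\pm_{m,n}$ we have $\bar A^*e=(1,-1,0)\in\cC_0$. So the vector $\bar g^*e$ tells which of these two kinds the first letter of $g$ is. For letters of one kind the cones $\bar A\Delta$ are disjoint, so $\bar g\Delta$ then determines the first letter. We cancel this letter and continue.

Now suppose that $g$ and $g'$ are in the same fibre, and let $G=\bar g'\bar g^{-1}$. This matrix preserves the form $L$ and the vector $\bar z_0$. In the coordinates $(w,u,L)$ we have $\bar z_0=(1,0,0)$, and so
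\[
G(w,u,L)=(w+ju+lL,\ \pm u+kL,\ L),\qquad j,k,l\in\ZZ.
\]
Let $\chi_g$ be the multiple of $(\xi_1+\zeta_1)\circ\bar g^{-1}$ that equals $1$ at $\bar z_0$. It is nonnegative on $\cC_0$, and $\bar z_0$ is interior to $\cC_0$, so its coefficients are bounded. Comparing the coefficients of $u$ in $\chi_g=\chi_{g'}\circ G$ shows that $j$ is bounded. The matrix $G$ sends $\bar g\Delta\subset\Delta$ into $\Delta$, so $|k|\le1$ and $|l|\le|j|+1$. Thus there are boundedly many possibilities for $G$.
\end{proof}

\begin{lemma}\label{count}
Let $R,Q\ge1$ and $0<\rho\le1$. Consider the words $g$ with $N(g)\le R$ and $1/\rho\le M(g)\le Q$ for which the direction of $\mathbf y(g)$ lies in a given ball of radius $\rho$ in $\PP^2$. Their number is $\lesssim R^2Q^2\rho^2$. In particular,
\begin{equation}\label{eq:count}
\#\{g\in\Gamma:\ N(g)\le R,\ M(g)\le Q\}\lesssim R^2Q^2 .
\end{equation}
\end{lemma}

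\begin{proof}
Consider a range $Q'\le M(g)\le2Q'$, where $1/\rho\le Q'\le\min(Q,R)$. The integer vector $\mathbf y(g)$ lies in a cylinder of length $\lesssim Q'$ and radius $\lesssim Q'\rho$. Since $Q'\rho\ge1$, there are $\lesssim Q'^3\rho^2$ choices for it.

Both $\mathbf y(g)$ and $\mathbf r(g)$ are primitive, and $\mathbf r(g)\cdot\mathbf y(g)=L(z_0)=0$. So $\mathbf r(g)$ is a primitive vector of length at most $R$ in a planar lattice of covolume $|\mathbf y(g)|\asymp Q'$. There are $\lesssim1+R^2/Q'\lesssim R^2/Q'$ such vectors. By Lemma~\ref{fibres}, the range contains $\lesssim R^2Q'^2\rho^2$ words. Sum over $Q'=2^i/\rho$, using $M\le N$.
\end{proof}

\section{Bounds for the affinity exponent}

We estimate $s$ through the norm exponent
\[
\delta=\inf\Big\{t:\ \sum_{g\in\Gamma}N(g)^{-t}<\infty\Big\}.
\]
For exponents of this kind in other self-projective systems, see De Leo~\cite{DL}. By \eqref{eq:s} and the previous section, the series
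\[
Z(\kappa)=\sum_{g\in\Gamma}\phi_\kappa(g),\qquad \phi_\kappa(g)=N(g)^{-4}\big(N(g)M(g)\big)^\kappa,
\]
converges for $\kappa<3-s$ and diverges for $\kappa>3-s$.

\subsection{Two test functions}
For $0<\theta<1$ and $\lambda\in\{0,1\}$ define
\[
\Psi_\sigma(y)=\frac{(3y+\lambda\sigma)^{1-\theta}}{y},\qquad
\Phi(a,b,d)=\frac{\Psi_{(b+d)/2}(a)}{abd},
\]
and let $F(a,b,d)=\Phi(a,b,d)+\Phi(d,b,a)$. This function is homogeneous of degree $-3-\theta$. Let $\theta_0=(\sqrt{17}-3)/2$ be the positive root of $\theta^2+3\theta=2$.

\begin{lemma}\label{test}
For every $g\in\Gamma$:
\begin{enumerate}
\item if $\lambda=0$ and $\theta=\theta_0$, then $\sum_{A\in\cA}F(\mathbf r(gA))\ge F(\mathbf r(g))$;
\item if $\lambda=1$ and $\theta=2/3$, then $\sum_{A\in\cA}F(\mathbf r(gA))\le F(\mathbf r(g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b$ and $d$, and put
\begin{align*}
\nabla(S)&=\Phi(S,b,d)-\Phi(S+b,b,d)-\Phi(S+d,b,d)+\Phi(S+b+d,b,d),\\
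G(S)&=F(S,S+b,S+d)+F(S+b+d,S+d,S+b).
\end{align*}
The sum of $\nabla(a+mb+nd)$ over $m,n\ge0$ telescopes to $\Phi(a,b,d)$. By \eqref{eq:rows}, the same sum for $G$ is the contribution of the letters $B^\pm_{m,n}$. The other letters are treated by exchanging $a$ and $d$. In view of Lemma~\ref{rows}, it is enough to prove that $\nabla\le G$ in case (1) and $\nabla\ge G$ in case (2), assuming that $S\ge|b-d|$ and $d\le2b$.

Put $\sigma=(b+d)/2$ and $\tau=(d-b)/2$, and normalize by $S+\sigma=1$. The numbers $S$, $S+b$, $S+d$, $S+b+d$ become $1-\sigma$, $1-\tau$, $1+\tau$, $1+\sigma$. The assumptions give
\begin{equation}\label{eq:region}
0<\sigma<1,\qquad |\tau|\le t(\sigma):=\min\Big(\sigma,\frac{1-\sigma}2\Big),\qquad \tau\le\frac\sigma3 .
\end{equation}
Write $\Psi_\sigma(1-y)=\sum_{j\ge0}e_jy^j$ for $|y|<1$, and put $f_k=2(e_{2k-1}+e_{2k})$. The function
\[
E(y)=\frac{\Psi_\sigma(1-y)}{1-y}+\frac{\Psi_\sigma(1+y)}{1+y}
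\]
satisfies $(1-y^2)E(y)=2e_0+\sum_{k\ge1}f_ky^{2k}$. Since $\nabla=(E(\sigma)-E(\tau))/(\sigma^2-\tau^2)$, we have
\[
(1-\tau^2)\nabla=E(\sigma)+\frac{(1-\sigma^2)E(\sigma)-(1-\tau^2)E(\tau)}{\sigma^2-\tau^2}.
\]
Therefore
\begin{equation}\label{eq:diff}
\begin{split}
(1-\tau^2)(\nabla-G)={}&\sum_{i,j\ge0}f_{i+j+1}\sigma^{2i}\tau^{2j}\\
&-\frac{\Psi_1(1-\sigma)-\Psi_\sigma(1-\sigma)+\Psi_{1-(\sigma+\tau)/2}(1+\tau)}{1-\sigma}\\
&-\frac{\Psi_1(1+\sigma)-\Psi_\sigma(1+\sigma)+\Psi_{1+(\sigma+\tau)/2}(1-\tau)}{1+\sigma}.
\end{split}
\end{equation}

\emph{Case} (1). We drop the constant factor $3^{1-\theta}$, so that $\Psi_\sigma(y)=y^{-\theta}$. The sequence $e_j=\theta(\theta+1)\cdots(\theta+j-1)/j!$ is decreasing, and so is $f_k$. The relation $\theta^2+3\theta=2$ gives $f_1=2$ and $f_2=(4\theta+2)/3$. Multiplied by $1-\sigma^2$, the right side of \eqref{eq:diff} becomes $U-V$, where
\begin{align*}
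U&=(1-\sigma^2)\sum_{i,j\ge0}f_{i+j+1}\sigma^{2i}\tau^{2j}\le\sum_{j\ge0}f_{j+1}\tau^{2j}-(f_1-f_2)\sigma^2,\\
V&=\frac{1+\sigma}{(1+\tau)^{\theta}}+\frac{1-\sigma}{(1-\tau)^{\theta}}=2\sum_{j\ge0}e_{2j}\tau^{2j}-2\sigma\sum_{j\ge0}e_{2j+1}\tau^{2j+1}.
\end{align*}
If $\tau\le0$, then $\sigma\ge|\tau|$ gives $V\ge2+\sum_{j\ge1}f_j\tau^{2j}\ge U$. If $0<\tau\le\sigma/3$, we use $f_{j+1}-2e_{2j}\le2e_{2j+1}\le2\theta$ and obtain
\[
U-V\le2\theta\,\frac{\tau^2+\sigma\tau}{1-\tau^2}-(f_1-f_2)\sigma^2\le(\theta-f_1+f_2)\sigma^2=\frac{7\theta-4}{3}\,\sigma^2 .
\]
This is negative, because $\theta_0=0.561\ldots<4/7$.

\emph{Case} (2). Multiplied by $(1-\sigma^2)(1-\tau^2)$, the right side of \eqref{eq:diff} becomes $U-V$, where now
\begin{align*}
U&=(1-\sigma^2)(1-\tau^2)\sum_{i,j\ge0}f_{i+j+1}\sigma^{2i}\tau^{2j},\\
V&=(1-\tau^2)Y(\sigma)+(1+\sigma)(1-\tau)\sqrt[3]{4+\eta}+(1-\sigma)(1+\tau)\sqrt[3]{4-\eta}.
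\end{align*}
Here $\eta=(5\tau-\sigma)/2$ and
\[
Y(\sigma)=\frac{1+\sigma}{1-\sigma}\big(\sqrt[3]{4-3\sigma}-\sqrt[3]{3-2\sigma}\big)+\frac{1-\sigma}{1+\sigma}\big(\sqrt[3]{4+3\sigma}-\sqrt[3]{3+4\sigma}\big).
\]

We first bound $V$ from above. We can write
\begin{align*}
3Y(\sigma)={}&(1+\sigma)\int_0^1\big(3-2\sigma+y(1-\sigma)\big)^{-2/3}dy\\
&+\frac{(1-\sigma)^2}{1+\sigma}\int_0^1\big(3+4\sigma+y(1-\sigma)\big)^{-2/3}dy .
\end{align*}
Each term is a product of nonnegative convex functions of $\sigma$, all increasing in the first term and all decreasing in the second. So $Y$ is convex on $[0,1]$. Its values are $Y(0)<0.291$, $Y(1/2)<0.311$ and $Y(1)=2/3$. The tangent line bound $\sqrt[3]{4\pm\eta}\le\sqrt[3]4\,(1\pm\eta/12)$ gives
\begin{equation}\label{eq:V}
V\le Y(\sigma)+\sqrt[3]4\,(2+q),\qquad q=\frac{18\sigma|\tau|-\sigma^2-5\tau^2}{12}.
\end{equation}
The quantity $q$ increases with $|\tau|$ for $|\tau|\le\sigma$. So \eqref{eq:region} gives
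\begin{equation}\label{eq:q}
q\le\sigma^2\le\frac\sigma3\quad\text{if }\sigma\le\frac13,\qquad q\le\frac\sigma3-\frac{5(3\sigma-1)^2}{48}\quad\text{if }\sigma\ge\frac13 .
\end{equation}

Next we examine $U$, which is a weighted average of the $f_k$. The $e_j$ are the partial sums, at $y=1$, of the series
\[
\sqrt[3]{3+\sigma-3y}=\sqrt[3]{3+\sigma}-\sum_{i\ge1}n_iy^i,\qquad n_i=\Big|\binom{1/3}{i}\Big|\,3^i(3+\sigma)^{1/3-i}.
\]
Hence $f_k$ decreases to $4\sqrt[3]\sigma$. The $n_i$ decrease with $i$ and with $\sigma$, so
\[
f_k-f_{k+1}=2(n_{2k}+2n_{2k+1}+n_{2k+2})\le2\sqrt[3]3\,\Big(\frac19+\frac{10}{81}+\frac{10}{243}\Big)<0.8 .
\]
Moreover,
\[
f_1=4(3+\sigma)^{1/3}-4(3+\sigma)^{-2/3}-2(3+\sigma)^{-5/3}
\]
is concave in $\sigma$. Its values at $\sigma=0,\frac13,\frac12,1$ exceed $3.52$, $3.91$, $4.09$, $4.56$.

Suppose that $\sigma\le1/2$. From $f_k\ge f_1-0.8(k-1)$ we get
\[
U\ge f_1-0.8\Big(\frac{\sigma^2}{1-\sigma^2}+\frac{t(\sigma)^2}{1-t(\sigma)^2}\Big).
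\]
The right side is concave on $[0,\frac13]$ and on $[\frac13,\frac12]$. Its values at $0,\frac13,\frac12$ exceed $3.52$, $3.71$, $3.77$. By \eqref{eq:V} and \eqref{eq:q}, $V\le3.486+0.53\sigma$, and at the same three points this bound is less than $3.49$, $3.67$, $3.76$. Hence $U>V$.

Suppose finally that $y=1-\sigma\le1/2$. By concavity, $f_1\ge4.56-y$ and $4\sqrt[3]\sigma\ge4-5y/3$. The weight of $f_1$ in $U$ is $(1-\sigma^2)(1-\tau^2)\ge\frac32\cdot\frac{15}{16}\,y\ge1.4y$. Therefore
\[
U\ge4-\frac{5y}3+1.4y\Big(0.56+\frac{2y}3\Big)\ge4-0.883y+0.933y^2 .
\]
By convexity, $Y\le2/3-0.71y$. By \eqref{eq:q}, $2+q\le(92+44y-45y^2)/48$. So
\[
V\le3.711+0.746y-1.488y^2 .
\]
Thus $U-V\ge0.289-1.629y+2.421y^2$. This polynomial is positive, since its discriminant is negative.
\end{proof}

\subsection{The explicit bounds}

\begin{lemma}\label{delta}
We have $(3+\sqrt{17})/2\le\delta\le11/3$.
\end{lemma}

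\begin{proof}
Take $F$ as in Lemma~\ref{test}(1). The sum of $F(\mathbf r(g))$ over the words of any given length is at least $F(1,1,1)$, so the sum over $\Gamma$ diverges. For reduced $g$, \eqref{eq:parabolic} gives $F(\mathbf r(gP^k))\asymp(k+1)^{-2}N(g)^{-3-\theta_0}$. Hence $\sum N(g)^{-3-\theta_0}=\infty$, and $\delta\ge3+\theta_0$.

Now take $F$ as in Lemma~\ref{test}(2). The sum of $F(\mathbf r(g))$ over any prefix-free set of words is at most $F(1,1,1)$. By Lemma~\ref{rows}, the reduced words with $R\le N(g)<\frac{13}{11}R$ form a prefix-free set on which $F\asymp R^{-11/3}$. So there are $\lesssim R^{11/3}$ of them. Since $N(gP^k)\asymp(k+1)N(g)$ for reduced $g$, we get $\delta\le11/3$.
\end{proof}

\begin{lemma}\label{bounds}
We have
\[
11-2\sqrt{17}\le5-\frac8\delta\le s\le1+\frac\delta2\le\frac{17}6 .
\]
In particular, $1/6\le3-s<1/4$.
\end{lemma}

\begin{proof}
The outer inequalities follow from Lemma~\ref{delta}. Since $M\le N$, the series $Z(\kappa)$ converges when $\kappa\ge0$ and $4-2\kappa>\delta$. This gives $s\le1+\delta/2$.

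Let $0<\kappa<3-s$, and consider the words with $R\le N<2R$ and $Q\le M<2Q$. Their number is $\lesssim Z(\kappa)R^{4-\kappa}Q^{-\kappa}$. By \eqref{eq:count} it is also $\lesssim R^2Q^2$. The geometric mean of these bounds with weights $2/(2+\kappa)$ and $\kappa/(2+\kappa)$ is a constant times $R^{8/(2+\kappa)}$. Summing over powers of two $Q\le R$ gives $\delta\le8/(2+\kappa)$. Letting $\kappa\to3-s$, we obtain $s\ge5-8/\delta$.
\end{proof}

\section{Proof of the main results}

Let $X^\pm\subset\Pi$ be the set of $x$ for which $T_x^\pm$ is of infinite type. Up to subsets of finitely many planes, $X$ is the union of an affine copy of $X^+$ and an affine copy of $X^-$.

\subsection{The upper bound}

\begin{lemma}\label{upper}
The upper box dimension of $X^\pm$ is at most $s$.
\end{lemma}

\begin{proof}
Fix $0<\kappa<3-s$. By Lemma~\ref{type} and Theorem~\ref{null}, the holes are disjoint from $X^\pm$ and have full measure in $\Pi$. So, up to $O(\epsilon)$, the volume of the $\epsilon$-neighbourhood of $X^\pm$ is at most the total volume of the points that lie in a hole and within $\epsilon$ of its boundary.

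The set $H$ is a tetrahedron with barycentric coordinates $w$, $p-w$, $w+u-p$, $v$. Let $\mathbf r(g)=(a,b,d)$, $N=N(g)$ and $M=M(g)$. The form $L\circ g$ takes the values $a,b,b,d$ at the vertices of $H$. So $gH$ is a tetrahedron with
\[
\operatorname{vol}(gH)=\frac{\operatorname{vol}(H)}{ab^2d}\lesssim\frac Na\,N^{-4}.
\]
Its barycentric coordinates are those of $H$, composed with $g^{-1}$ and multiplied by $a,b,b,d$. Their gradients are $\lesssim NM$. Hence the proportion of $gH$ within $\epsilon$ of its boundary is $\lesssim\min(1,\epsilon NM)\le(\epsilon NM)^\kappa$. The volume of this part is $\lesssim\epsilon^\kappa(N/a)\,\phi_\kappa(g)$.

It remains to absorb the factor $N/a$. For $0\le n\le N/a$, the word $g'=g\cdot\iota B^+_{0,n}$ satisfies $N(g')\le7N$ and $M(g')\ge M$. Thus $(N/a)\,\phi_\kappa(g)\lesssim\sum_{A\in\cA}\phi_\kappa(gA)$. Summing over $g$, the $\epsilon$-neighbourhood of $X^\pm$ has volume $\lesssim\epsilon+Z(\kappa)\epsilon^\kappa$. So the upper box dimension is at most $3-\kappa$.
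\end{proof}

\subsection{Finite subsystems}
From now on we fix $\kappa$ with
\[
3-s<\kappa<1/4,
\]
as Lemma~\ref{bounds} allows. Let $h$ be the word of Lemma~\ref{positive}, and let $D$ and $D'$ be the images in $\PP^3$ of $h\overline\Pi$ and $h^*\cC$. They are compact subsets of the affine chart $\{w=1\}$. They are disjoint, since in this chart $v>0$ on $D$ and $v<0$ on $D'$. By \eqref{eq:cone}, for every $g\in\Gamma$,
\begin{equation}\label{eq:growth}
|gx|\asymp N(g)|x|\quad\text{for }x\in D,\qquad |g^{-1}z|\asymp M(g)|z|\quad\text{for }z\in D'.
\end{equation}

Let $Q\le R$ be nonnegative integer powers of $13/11$. Let $\cW$ be the set of words $W$ of the form $hgh$ with
\[
R\le N(W)<\tfrac{13}{11}R,\qquad Q\le M(W)<\tfrac{13}{11}Q .
\]
There are pairs $(R,Q)$, with $R$ arbitrarily large, for which
\begin{equation}\label{eq:K}
K:=\#\cW\ge R^4(RQ)^{-\kappa}.
\end{equation}
Otherwise $\sum_g\phi_{\kappa'}(hgh)$ would converge for $3-s<\kappa'<\kappa$. Then $Z(\kappa')$ would converge too, because $\phi_{\kappa'}(hgh)\asymp\phi_{\kappa'}(g)$.

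The words of $\cW$ are reduced, so $\cW$ is prefix-free by Lemma~\ref{rows}. Each $W\in\cW$ satisfies $WD\subset D$ and $W^{-1}D'\subset D'$. Since $D\subset\Pi$, the $K^n$ compact sets $WD$, $W\in\cW^n$, are pairwise disjoint.

Fix a small $\epsilon>0$, and then a pair satisfying \eqref{eq:K} with $R$ large in terms of $\epsilon$. By \eqref{eq:count} and \eqref{eq:K}, $Q^{2+\kappa}\gtrsim R^{2-\kappa}$. As $(2-\kappa)/(2+\kappa)>7/9$, we may assume that
\begin{equation}\label{eq:Q}
R^{3/4}\le Q\le R .
\end{equation}
Iterating \eqref{eq:growth} loses an absolute factor at each step. So we may also assume that, for all $n\ge1$ and $W\in\cW^n$,
\begin{equation}\label{eq:NM}
R^{-n\epsilon}\le\frac{N(W)}{R^n}\le R^{n\epsilon},\qquad R^{-n\epsilon}\le\frac{M(W)}{Q^n}\le R^{n\epsilon}.
\end{equation}

We give the space of sequences $\omega=(W_i)\in\cW^{\ZZ}$ the uniform Bernoulli measure. By Birkhoff's theorem~\cite{Bi}, a linear map that sends a cone into a projectively compact part of its interior is a strict contraction for the Hilbert metric. So we can define points $x(\omega)$ and $z(\omega)$ by
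\[
\{x(\omega)\}=\bigcap_{n\ge1}W_1\cdots W_nD,\qquad \{z(\omega)\}=\bigcap_{n\ge1}(W_{1-n}\cdots W_0)^{-1}D' .
\]
They are independent. Let $\mu$ and $\nu$ be their laws, and let $\Lambda$ be the compact set of all points $x(\omega)$. By Lemma~\ref{type}, $\Lambda\subset X^\pm$. If $\omega^{(n)}=(W_{i+n})_i$ is the shifted sequence, then
\begin{equation}\label{eq:shift}
x(\omega^{(n)})=(W_1\cdots W_n)^{-1}x(\omega),\qquad z(\omega^{(n)})=(W_1\cdots W_n)^{-1}z(\omega).
\end{equation}

\begin{lemma}\label{frostman}
There is a constant $C_\cW$ such that every ball of radius $\rho$ has $\mu$-measure at most $C_\cW\,\rho^{t_\mu}$ and $\nu$-measure at most $C_\cW\,\rho^{t_\nu}$, where
\[
t_\mu=3-\frac{2\kappa+4\epsilon}{1-2\epsilon},\qquad t_\nu=2-\frac{2\kappa+8\epsilon}{1-6\epsilon}.
\]
\end{lemma}

\begin{proof}
In both cases it is enough to consider a geometric sequence of radii $\rho_n$, with $n$ large. We use that $\|{\wedge^2}G\|=\|G^{-1}\|$ for $G\in\mathrm{GL}(3,\ZZ)$.

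For $\mu$ we work in the chart $\{L=1\}$. For $W\in\cW$, the derivative on $D$ of $x\mapsto Wx/L(Wx)$ is block triangular in the coordinates $(\bar x,p)$. The block for $p$ is $\pm1/L(Wx)$. The block for $\bar x$ has norm $\lesssim\|{\wedge^2}\bar W\|/N(W)^2\lesssim M(W)/N(W)^2$. So both diagonal blocks have norm $\lesssim1/R$, and hence at most $R^{-1+\epsilon}$ since $R$ is large. The remaining block is bounded in terms of $\cW$.

A product of $n$ such matrices has norm at most $C_\cW\,nR^{-n(1-\epsilon)}$. As $D$ is convex, for large $n$ the sets $WD$, $W\in\cW^n$, have diameter at most $\rho_n=R^{-n(1-2\epsilon)}$. They are disjoint and have volume $\asymp N(W)^{-4}$, since the Jacobian is $L(Wx)^{-4}$. So a ball of radius $\rho_n$ meets $\lesssim\rho_n^3R^{4n(1+\epsilon)}$ of them. Each has measure $K^{-n}\le R^{-n(4-2\kappa)}$. The measure of the ball is therefore $\lesssim\rho_n^3R^{n(2\kappa+4\epsilon)}=\rho_n^{t_\mu}$.

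For $\nu$ put $\rho_n=(R^{1+3\epsilon}/Q^2)^n$, which tends to zero by \eqref{eq:Q}. Let $W=W_{1-n}\cdots W_0$. Then $z(\omega)=W^{-1}z$ with $z\in D'$, and we represent $z$ by a unit vector. The vectors $\bar W^{-1}\bar z$ and $\mathbf y(W)=\bar W^{-1}\bar z_0$ both have norm $\asymp M(W)$. So the distance between their directions is
\[
\lesssim\frac{\|{\wedge^2}\bar W^{-1}\|}{M(W)^2}\lesssim\frac{N(W)}{M(W)^2}\le\rho_n .
\]
The last inequality also gives $M(W)\ge1/\rho_n$, because $N\ge M$.

The projection $D'\to\PP^2$ is Lipschitz. So if $z(\omega)$ lies in a given ball of radius $\rho_n$, then the direction of $\mathbf y(W)$ lies in one of boundedly many balls of radius $\rho_n$. By Lemma~\ref{count} and \eqref{eq:NM}, this has probability $\lesssim K^{-n}(R^{2+4\epsilon}Q^2)^n\rho_n^2$. By \eqref{eq:K} and \eqref{eq:Q},
\[
\frac{R^{2+4\epsilon}Q^2}{K}\le R^{4\epsilon}\Big(\frac{Q^2}{R}\Big)^{2\kappa}\Big(\frac QR\Big)^{2-3\kappa}\le\Big(\frac{Q^2}{R}\Big)^{2\kappa+8\epsilon},
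\qquad \frac1{\rho_1}\ge\Big(\frac{Q^2}{R}\Big)^{1-6\epsilon}.
\]
So the probability is $\lesssim\rho_n^{t_\nu}$.
\end{proof}

\subsection{Projections and slices}
As $\epsilon\to0$, the sum $t_\mu+t_\nu$ tends to $5-4\kappa>4$. We assume that $\epsilon$ is so small that $t_\mu>2$ and $t_\mu+t_\nu>4$.

For $z\in D'$, let $\pi_z\colon D\to\PP(\RR^4/z)$ send $x$ to the line through $z$ and $x$. The quotient Euclidean norm gives the projective plane $\PP(\RR^4/z)$ a round metric and an area measure. We say that $z$ is \emph{good} if $\pi_z\mu$ is absolutely continuous.

By Lemma~\ref{frostman}, the energy integral of Theorem~\ref{orponen} is finite for every $t<t_\mu$. We apply this theorem in the chart $\{w=1\}$. The points of $D'$ that are not good form a set of dimension at most $4-t_\mu<t_\nu$. By Lemma~\ref{frostman} again, $\nu$-almost every $z$ is good.

\begin{lemma}\label{lower}
We have $\dimH\Lambda\ge2+t$, where $t=(1-\kappa-4\epsilon)/(1+2\epsilon)$.
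\end{lemma}

\begin{proof}
Let $f(z,x)$ be the upper density of $\pi_z\mu$ at $\pi_zx$, computed along balls of rational radii. This is a Borel function. For good $z$ it gives a version of the density of $\pi_z\mu$. So $f(\omega):=f(z(\omega),x(\omega))$ is almost surely positive and finite.

Fix a good $z$ and $W\in\cW^n$. The matrix $W$ induces a linear map $\widehat W\colon\RR^4/W^{-1}z\to\RR^4/z$, and $\pi_z\circ W=\widehat W\circ\pi_{W^{-1}z}$. Since $|\det W|=1$, we have $|\det\widehat W|=|W^{-1}z|/|z|\asymp M(W)$. The sets $D$ and $D'$ are a fixed distance apart, so both quotient norms are comparable on $D$ to the usual norm. By \eqref{eq:growth}, the Jacobian of the projective map $\widehat W$ at a point $y\in\pi_{W^{-1}z}D$ is
\[
|\det\widehat W|\,\frac{|y|^3}{|\widehat Wy|^3}\asymp\frac{M(W)}{N(W)^3}.
\]
The restriction of $\mu$ to $WD$ is $K^{-n}W\mu$. It follows that $W^{-1}z$ is good. It also follows that, for $\mu$-almost every $x\in WD$, the density of $\pi_z(\mu|_{WD})$ at $\pi_zx$ is
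\[
\asymp K^{-n}\,\frac{N(W)^3}{M(W)}\,f(W^{-1}z,W^{-1}x).
\]

Let $\mu_\ell$ be the conditional measures of $\mu$ on the lines $\ell$ through $z$. For $\pi_z\mu$-almost every $\ell$, the number $\mu_\ell(WD)$ is the ratio of the densities of $\pi_z(\mu|_{WD})$ and $\pi_z\mu$ at $\ell$. Now let $\ell$ be the line through $z(\omega)$ and $x(\omega)$. By \eqref{eq:K}, \eqref{eq:NM} and \eqref{eq:shift}, almost surely, for all $n$,
\begin{equation}\label{eq:slice}
\mu_\ell(W_1\cdots W_nD)\lesssim(RQ)^{-n(1-\kappa-4\epsilon)}\,\frac{f(\omega^{(n)})}{f(\omega)}.
\end{equation}

Choose $C$ such that $f\le C$ with positive probability. By the ergodic theorem, the times $n_1<n_2<\cdots$ at which $f(\omega^{(n)})\le C$ almost surely have a positive density, so $n_{k+1}/n_k\to1$. The left side of \eqref{eq:slice} decreases with $n$. Hence, almost surely,
\begin{equation}\label{eq:rate}
\liminf_{n\to\infty}\frac{-\log\mu_\ell(W_1\cdots W_nD)}{n\log(RQ)}\ge1-\kappa-4\epsilon .
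\end{equation}

The sets $WD$, $W\in\cW$, are at positive distance from each other, and a matrix $g^{-1}$ acts on $\PP^3$ with Lipschitz constant at most $\|g\|\,\|g^{-1}\|\asymp N(g)M(g)$. Apply this to the longest common prefix $g$ of the codings of two points of $\Lambda$. By \eqref{eq:NM}, there is $c>0$ such that the ball of radius $c(RQ)^{-n(1+2\epsilon)}$ around $x(\omega)$ meets $\Lambda$ only inside $W_1\cdots W_nD$. With \eqref{eq:rate}, this shows that the lower local dimension of $\mu_\ell$ at $x(\omega)$ is almost surely at least $t$.

By Fubini's theorem and the mass distribution principle, there is a good $z$ such that $\dimH(\Lambda\cap\ell)\ge t$ for $\pi_z\mu$-almost every $\ell$. These lines form a set of positive area, because $z$ is good. The map $\pi_z$ is Lipschitz on $\Lambda$. So, for $0<t'<t$, the slicing inequality~\cite[Theorem~7.7]{M} gives
\[
\int^*\mathcal H^{t'}(\Lambda\cap\ell)\,d\ell\le C'\,\mathcal H^{2+t'}(\Lambda)
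\]
for some constant $C'$. The left side is infinite, and therefore $\dimH\Lambda\ge2+t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Lambda\subset X^\pm$, Lemma~\ref{lower} with $\epsilon\to0$ gives $\dimH X\ge3-\kappa$. Letting $\kappa$ decrease to $3-s$, we get $\dimH X\ge s$. By Lemma~\ref{upper}, and since $s>2$, the upper box dimension of $X$ is at most $s$. The bounds on $s$ are those of Lemma~\ref{bounds}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{itm}]
We use a short form of Volk's reduction~\cite{V}. Let $T$ translate $[c_{i-1},c_i)$ by $t_i$, where $0=c_0<c_1<\dots<c_r=1$. Suppose that $t_1>0$ and that $t_i<0$ for all $i\ge2$. Then Lemma~\ref{return} applies to $J=[c_1,c_1+t_1)$, and $T_J$ translates $J\cap[c_{i-1},c_i)$ by $t_i$ modulo $t_1$.

If $c_1+t_1\le c_2$, then $T_J$ is a rotation. If $c_2<c_1+t_1<c_3$, then $T_J$ is, after rescaling, the double rotation with parameters
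\[
(\alpha,\beta,c)=\Big(\frac{t_2}{t_1}\bmod1,\ \ \frac{t_3}{t_1}\bmod1,\ \ \frac{c_2-c_1}{t_1}\Big).
\]
Let $\mathcal U$ be the interior of the set of ITMs of this second kind with $\alpha,\beta\ne0$. The formula above defines a submersion of $\mathcal U$ onto $(0,1)^3$, with fibres of dimension $2r-4$. So the maps of infinite type in $\mathcal U$ form a set of dimension $s+2r-4$.

For $r=3$, outside finitely many hyperplanes we have $t_1>0>t_3$ and $t_2\ne0$. After a reflection we may assume that $t_2<0$. So every $3$-ITM of infinite type lies in $\mathcal U$, in its mirror image, or in a countable union of hyperplanes. The last set has dimension $4<s+2$.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{The value of the dimension}
By Lemma~\ref{bounds}, $s$ lies between $5-8/\delta$ and $1+\delta/2$. These two numbers differ by $(4-\delta)^2/(2\delta)$, which is less than $0.03$. So a rigorous computation of $\delta$ would already narrow our bounds considerably. It would be interesting to compute $s$ itself to several decimal places.

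\subsection{More intervals}
Is the lower bound $s+2r-4$ of Corollary~\ref{itm} sharp for every $r$? A positive answer would mean that the ITMs of infinite type that reduce to double rotations already account for the full dimension.

\subsection{Typical slices}
For almost every $(\alpha,\beta)$, the set $\{c:(\alpha,\beta,c)\in X\}$ has dimension at most $\delta-3\le2/3$, which is strictly less than $s-2$. Indeed, for each $n$ this slice is covered, up to finitely many points, by its intersections with the sets $g\Pi$, where $g$ has length $n$. Such an intersection has length $\lesssim1/a$, and it is nonempty only over a triangle of area $\asymp1/(abd)$. By \eqref{eq:parabolic}, $\sum_ga^{-t}/(abd)$ converges for $t>\delta-3$, so almost every slice has zero $t$-dimensional Hausdorff measure. We do not know whether the dimension of the typical slice is equal to $\delta-3$.

\begin{thebibliography}{AFHS21}

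\bibitem[AFHS21]{AFHS} M.~Artigiani, C.~Fougeron, P.~Hubert and A.~Skripchenko, \emph{A note on double rotations of infinite type}, Tr. Mosk. Mat. Obs. \textbf{82} (2021), 185--203. arXiv:2102.11803.

\bibitem[AHS24]{AHS} M.~Artigiani, P.~Hubert and A.~Skripchenko, \emph{Renormalization for Bruin--Troubetzkoy ITMs}, arXiv:2412.07928.

\bibitem[B15]{Ba} B.~B\'ar\'any, \emph{On the Ledrappier--Young formula for self-affine measures}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 405--432.

\bibitem[B57]{Bi} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem[BK95]{BK} M.~Boshernitzan and I.~Kornfeld, \emph{Interval translation mappings}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 821--832.

\bibitem[BC12]{BC} H.~Bruin and G.~Clack, \emph{Inducing and unique ergodicity of double rotations}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 4133--4147.

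\bibitem[BT03]{BT} H.~Bruin and S.~Troubetzkoy, \emph{The Gauss map on a class of interval translation mappings}, Israel J. Math. \textbf{137} (2003), 125--148.

\bibitem[DL26]{DL} R.~De Leo, \emph{Rigorous computation of norm exponents of real and complex self-projective IFS, with applications to circle packings, continued fractions and the Levitt--Yoccoz gaskets}, arXiv:2611.36932.

\bibitem[DSS26]{DSS} K.~Drach, L.~Staresinic and S.~van Strien, \emph{Topological prevalence of finite type interval translation maps}, arXiv:2605.00186.

\bibitem[F88]{F} K.~Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem[FK15]{FK} K.~Falconer and T.~Kempton, \emph{Planar self-affine sets with equal Hausdorff, box and affinity dimensions}, arXiv:1503.01270.

\bibitem[JLPX23]{JLPX} Y.~Jiao, J.~Li, W.~Pan and D.~Xu, \emph{On the dimension of limit sets on $\PP(\RR^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.

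\bibitem[J23]{J} N.~Jurga, \emph{Hausdorff dimension of the Rauzy gasket}, arXiv:2312.04999.

\bibitem[LPX23]{LPX} J.~Li, W.~Pan and D.~Xu, \emph{On the dimension of limit sets on $\PP(\RR^3)$ via stationary measures: the theory and applications}, arXiv:2311.10265.

\bibitem[M95]{M} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[MS16]{MS} I.~D.~Morris and P.~Shmerkin, \emph{On equality of Hausdorff and affinity dimensions, via self-affine measures on positive subsystems}, arXiv:1602.08789.

\bibitem[O19]{O} T.~Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE \textbf{12} (2019), 1273--1294. arXiv:1710.11053.

\bibitem[PS21]{PS} M.~Pollicott and B.~Sewell, \emph{An upper bound on the dimension of the Rauzy gasket}, arXiv:2110.07264.

\bibitem[R15]{R} A.~Rapaport, \emph{On self-affine measures with equal Hausdorff and Lyapunov dimensions}, arXiv:1511.06893.

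\bibitem[S23]{S} B.~Sewell, \emph{A formula for the upper box-counting dimension of self-projective sets}, preprint, 2023.

\bibitem[SIA05]{SIA} H.~Suzuki, S.~Ito and K.~Aihara, \emph{Double rotations}, Discrete Contin. Dyn. Syst. \textbf{13} (2005), 515--532.

\bibitem[V14]{V} D.~Volk, \emph{Almost every interval translation map of three intervals is finite type}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2307--2314.

\end{thebibliography}

\end{document}
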